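\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PN}{\mathrm{PN}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{A short proof of the bounds for the solution of the product normal Stein equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gaunt's bounds for the solution of the Stein equation for the product of two independent central normal random variables. Averaging over a random scale reduces the equation to one with constant coefficients, and a comparison with the hyperbolic cosine gives the weighted estimates. The proof uses no Bessel functions and no iteration on the order of the derivative. We recover all eight bounds, three of them after correcting a power of the scale parameter, and we improve five. For derivatives of every order greater than one, our constant is optimal. We end with an application to zero bias couplings.
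\end{abstract}

\noindent{\bf AMS 2010 Subject Classification:} Primary 60F05, 60E10

\section{Introduction}

Stein's method \cite{stein} compares a random variable $W$ with a target $Z$ by writing $h-\E h(Z)$ as the image of a function $f$ under an operator that characterises the target. For $Z\sim N(0,\sigma^2)$, one solves
\begin{equation}\label{normal}
\sigma^2f'(x)-xf(x)=h(x)-\E h(Z)
\end{equation}
and estimates the mean of the left-hand side at $W$. This last step requires uniform bounds for $f$ and its derivatives. For (\ref{normal}) these are known at every order; see Daly \cite{daly}. They have been harder to obtain for second order Stein equations, one of which is the subject of this paper.

\subsection{The product normal Stein equation}

We write $Z\sim\PN(n,\sigma^2)$ if $Z$ is a product of $n$ independent mean zero normal random variables and has variance $\sigma^2$, and we put $\PN_n^{\sigma^2}h=\E h(Z)$. Gaunt \cite{gaunt pn} showed that $f\mapsto\sigma^2A_nf-xf$ is a Stein operator for this distribution, where $A_nf(x)=x^{-1}T^nf(x)$ and $Tf(x)=xf'(x)$. For two factors, the Stein equation is
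\begin{equation}\label{steineq}
\sigma^2xf''(x)+\sigma^2f'(x)-xf(x)=\tilde h(x),\qquad \tilde h=h-\PN_2^{\sigma^2}h.
\end{equation}
The central theorem of \cite{gaunt pn} (Theorem 2.1 in the journal, Theorem 2.8 in the March 2016 preprint) states that, for $h\in C_b^3(\R)$, the bounded solution of (\ref{steineq}) satisfies
\begin{equation}\label{old1}
\begin{aligned}
\|f\|&\leq\frac{3}{\sigma}\|\tilde h\|,\qquad \|f'\|\leq\frac{3}{2\sigma^2}\|\tilde h\|,\qquad
\|f''\|\leq\frac{2}{\sigma^2}\|h'\|+\frac{5}{\sigma^3}\|\tilde h\|,\\
\|f^{(3)}\|&\leq\frac{4}{\sigma^2}\|h''\|+\frac{5}{\sigma^3}\|h'\|+\frac{4.89}{\sigma^4}\|\tilde h\|,\\
\|f^{(4)}\|&\leq\frac{8}{\sigma^2}\|h^{(3)}\|+\frac{9}{\sigma^3}\|h''\|+\frac{6.81}{\sigma^4}\|h'\|+\frac{15.75}{\sigma^5}\|\tilde h\|,
\end{aligned}
\end{equation}
and
\begin{equation}\label{old2}
\|xf(x)\|\leq2\|\tilde h\|,\qquad\|xf'(x)\|\leq\frac{3}{2\sigma}\|\tilde h\|,\qquad\|xf''(x)\|\leq\frac{9}{2\sigma^2}\|\tilde h\|.
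\end{equation}
In the preprint, each bound in (\ref{old2}) carries a further factor $1/\sigma$. This comes from a slip in the rescaling, and with that factor the bounds are false for large $\sigma$; see Remark \ref{scale}.

The proof in \cite{gaunt pn} writes $f$ in terms of the modified Bessel functions $I_0$ and $K_0$, differentiates four times, and integrates by parts to group the terms that are singular at the origin. It then applies fifteen inequalities for Bessel functions, taken from \cite{gaunt thesis} and \cite{gaunt bessel}.

The main simplification to date is the iterative technique of D\"obler, Gaunt and Vollmer \cite{dgv}. Differentiating (\ref{steineq}) gives a variance-gamma Stein equation \cite{gaunt vg} with a larger shape parameter, so higher derivatives can be bounded recursively. The recursion needs bounds for the solution and its first derivative at each shape parameter, and these again come from Bessel function inequalities. Gaunt \cite{gaunt svg}, \cite{gaunt factors} took this approach further. Theorem 3.1 of \cite{gaunt svg} gives the first two bounds of (\ref{old2}), the third with $5$ in place of $9/2$, and $\|f''\|\leq\frac{9}{2}\sigma^{-2}\|h'\|$. The estimates of \cite{gaunt pn} and \cite{gaunt svg} are the ones used in the recent paper of Panda and Barman \cite{panda}. The kernel calculus of Rapin and Swan \cite{rapin} gives sharp bounds for many first order Stein equations, but does not cover second order ones.

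\subsection{A reduction to constant coefficients}

A $\PN(2,1)$ random variable is distributed as $S\Lambda$, where $S$ is the sine of a uniform angle and $\Lambda$ is an independent Laplace random variable. With the operators $Pg(x)=\E g(xS)$ and $Rg(x)=\E g(x+\Lambda)$, we show that the solution of (\ref{steineq}) for $\sigma=1$ is
\[
f=-\frac{\pi}{2}\,P\big[(RP\tilde h)'\big].
\]
This formula has no singular terms, and differentiating under the expectations gives
\[
\|f\|\leq\frac{\pi}{2}\|\tilde h\|,\qquad\|f^{(k+1)}\|\leq\frac{2}{k+1}\|h^{(k)}\|,\quad k\geq1.
\]
The remaining bounds are read from the differential equation itself.

The ingredients are classical. The operator $P$ is a form of Poisson's transmutation operator, which links the Bessel operator with the second derivative (see Sitnik \cite{sitnik}). Its inversion formula (\ref{abel}) is the solution of Schl\"omilch's integral equation (Whittaker and Watson \cite{ww}, Section 11.81). The operator $R$ solves the Laplace Stein equation of Pike and Ren \cite{pike}, and Lemma \ref{comparison} is a comparison argument of Sturm type. We prove what we need of each. As far as we know, they have not previously been combined to treat (\ref{steineq}).

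\subsection{Outline of the paper}

Section 2 contains the whole proof. We solve the Stein equation in Lemma \ref{solution}, obtain the first order estimates in Lemma \ref{comparison}, and combine the two in Theorem \ref{main}, which implies (\ref{old1}) and (\ref{old2}). In Section 3, we give a direct derivation of the product normal Stein identity for general $n$, and apply Theorem \ref{main} to the zero bias bounds of \cite{gaunt pn}.

\vspace{3mm}

\emph{Notation.} We write $\|g\|=\sup_{x\in\R}|g(x)|$. The space $C^k(\R)$ consists of the $k$ times continuously differentiable functions. The space $C_b^k(\R)$ consists of the $k$ times differentiable functions that are bounded together with their first $k$ derivatives. The $\PN(2,1)$ Stein operator is denoted by
\[
Lf(x)=xf''(x)+f'(x)-xf(x)=(xf'(x))'-xf(x).
\]

\section{The Stein equation for the product of two central normal variables}

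\subsection{Two averaging operators}

Let $S=\sin\Theta$, where $\Theta\sim U(0,\pi/2)$, and let $\Lambda$ be independent of $S$ with density $\frac12\mathrm{e}^{-|x|}$. In polar coordinates, the product of two independent $N(0,1)$ variables is $\frac12\rho^2\sin2\alpha$. Here $\frac12\rho^2$ is standard exponential, and $\sin2\alpha$ is independent of $\rho$ and symmetric, with modulus distributed as $S$. Hence
\begin{equation}\label{polar}
S\Lambda\sim\PN(2,1).
\end{equation}
The moments $m_k=\E S^k$ satisfy $m_0=1$, $m_1=2/\pi$ and Wallis's recursion, and so
\begin{equation}\label{wallis}
km_k=(k-1)m_{k-2}\quad(k\geq2),\qquad \frac{\pi}{2}m_km_{k+1}=\frac{1}{k+1}\quad(k\geq0).
\end{equation}

Define
\[
Pg(x)=\E g(xS),\qquad Rg(x)=\E g(x+\Lambda)=\frac12\int_{-\infty}^{\infty}\mathrm{e}^{-|x-y|}g(y)\,\mathrm{d}y.
\]
For $g\in C_b^k(\R)$, dominated convergence gives $(Pg)^{(k)}(x)=\E[S^kg^{(k)}(xS)]$ and $(Rg)^{(k)}=R[g^{(k)}]$. Therefore
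\begin{equation}\label{contract}
\|(Pg)^{(k)}\|\leq m_k\|g^{(k)}\|,\qquad\|(Rg)^{(k)}\|\leq\|g^{(k)}\|.
\end{equation}
For bounded continuous $g$, we may instead split the integral at $y=x$ and differentiate, which gives
\begin{equation}\label{laplace}
(Rg)'(x)=\E[\sgn(\Lambda)g(x+\Lambda)],\qquad (Rg)''=Rg-g.
\end{equation}

\begin{lemma}\label{identities}
For $g\in C^2(\R)$,
\begin{equation}\label{poisson}
LPg(x)=xP[g''-g](x)+\frac{2}{\pi}g'(0),
\end{equation}
and for $g\in C^1(\R)$,
\begin{equation}\label{abel}
\frac{\pi}{2}\,xP[(Pg)'](x)=g(x)-g(0).
\end{equation}
\end{lemma}

\begin{proof}
Both identities are linear in $g$, and are preserved when $g$ and the derivatives involved converge uniformly on compact intervals. By the Weierstrass theorem, it is enough to take $g(x)=x^k$, for which $Pg(x)=m_kx^k$. The case $k=0$ is trivial. Identity (\ref{poisson}) reads $m_1=2/\pi$ if $k=1$, and $k^2m_k=k(k-1)m_{k-2}$ if $k\geq2$. Identity (\ref{abel}) reads $\frac{\pi}{2}km_km_{k-1}=1$. These hold by (\ref{wallis}).
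\end{proof}

\subsection{Solution of the Stein equation}

\begin{lemma}\label{solution}
Let $h\in C_b^1(\R)$ have a continuous derivative, and set $\tilde h=h-\PN_2^1h$ and $q=RP\tilde h$. Then $f=-\frac{\pi}{2}P[q']$ belongs to $C_b^2(\R)$ and satisfies $Lf=\tilde h$.
\end{lemma}

\begin{proof}
By (\ref{laplace}), $q''-q=-P\tilde h$. Thus $q$ has three bounded continuous derivatives, and $f$ has two. By (\ref{polar}), $q(0)=\E\tilde h(S\Lambda)=0$, whence $q''(0)=-\tilde h(0)$. Applying (\ref{poisson}) to $q'$ and then (\ref{abel}) to $\tilde h$ yields
\[
Lf(x)=-\frac{\pi}{2}xP[(q''-q)'](x)-q''(0)=\frac{\pi}{2}xP[(P\tilde h)'](x)+\tilde h(0)=\tilde h(x).\qedhere
\]
\end{proof}

\subsection{Bounds for the solution}

The next lemma uses only the differential equation.

\begin{lemma}\label{comparison}
Let $f$ be bounded and twice differentiable on $(0,\infty)$, with $|Lf|\leq M$ for some $M>0$. Then, for all $x>0$,
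\begin{equation}\label{apriori}
|f'(x)|\leq\frac32M\qquad\text{and}\qquad x|f(x)|+\sqrt2\,x|f'(x)|\leq2M.
\end{equation}
\end{lemma}

\begin{proof}
We may take $M=1$, and we are free to replace $f$ by $-f$. Put $v(y)=yf'(y)$, so that
\[
|v'(y)-yf(y)|\leq1.
\]
As $v'$ is bounded near the origin, $v$ has a limit there. The limit is zero, since otherwise $f$ would have a logarithmic singularity. We set $v(0)=0$.

(i) We first show that
\begin{equation}\label{escape}
f'(x)\geq0\quad\Longrightarrow\quad xf(x)\leq1.
\end{equation}
Suppose that $f'(x)\geq0$ and $xf(x)>1$. Then $v'(x)>0$, so $v$ is positive just to the right of $x$. While $v$ remains positive, $f$ increases and $v'(y)\geq yf(x)-1>0$. So $v$ never returns to zero, and this inequality holds for all $y>x$. It follows that $f'(y)=v(y)/y\to\infty$, which is impossible for bounded $f$.

(ii) Suppose that $f'(x)>0$, and let $a\in[0,x)$ be the last zero of $v$ before $x$. On $(a,x)$ we have $f\leq f(x)\leq1/x$, by (\ref{escape}). Hence
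\[
xf'(x)=v(x)-v(a)\leq\int_a^x\Big(1+\frac{y}{x}\Big)\,\mathrm{d}y\leq\frac{3x}{2}.
\]
Applying this also to $-f$ proves the first inequality of (\ref{apriori}).

(iii) For the second inequality, we may assume that $f(x)\geq0$ and, by (\ref{escape}), that $f'(x)\neq0$. Move from $x$ in the direction in which $f$ increases, and let $c\geq0$ be the first zero of $v$ that is reached. On the left such a zero exists because $v(0)=0$. On the right it exists because otherwise $f'>0$ on $[x,\infty)$ and $yf(y)\to\infty$, contrary to (\ref{escape}). Note that $f\geq0$ between $x$ and $c$. Define
\[
\varphi(y)=\cosh\Big(\frac{y-c}{\sqrt2}\Big),\qquad\Psi(y)=\varphi(y)v(y)+\varphi'(y)\big(2-yf(y)\big).
\]
We have $\varphi''=\frac12\varphi$. Also $\varphi'(y)\leq\frac12y\varphi(y)$ for $y\geq0$, because $\tanh t\leq\max(t,0)$ and $c\geq0$. Therefore, between $x$ and $c$,
\[
\Psi'=\varphi\,(v'-yf+1)+\Big(\frac12y\varphi-\varphi'\Big)f\geq0.
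\]
Since $\Psi(y)\to0$ as $y\to c$, we get $(x-c)\Psi(x)\geq0$. Now $\varphi'(x)$ has the sign of $x-c$, and $v(x)$ has the opposite sign. Thus $\varphi(x)|v(x)|\leq|\varphi'(x)|(2-xf(x))$. As $\varphi\geq\sqrt2|\varphi'|$, this gives $\sqrt2|v(x)|\leq2-xf(x)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\sigma>0$, and let $h\in C_b^1(\R)$ have a continuous derivative. Then the $\PN(2,\sigma^2)$ Stein equation (\ref{steineq}) has exactly one bounded solution $f$, and
\begin{gather}
\|f\|\leq\frac{\pi}{2\sigma}\|\tilde h\|,\qquad\|f'\|\leq\frac{3}{2\sigma^2}\|\tilde h\|,\label{new1}\\
\|xf(x)\|\leq2\|\tilde h\|,\qquad\|xf'(x)\|\leq\frac{\sqrt2}{\sigma}\|\tilde h\|,\qquad\|xf''(x)\|\leq\frac{9}{2\sigma^2}\|\tilde h\|.\label{new2}
\end{gather}
If also $h\in C_b^k(\R)$, where $k\geq1$, then $f\in C_b^{k+1}(\R)$ and
\begin{equation}\label{new3}
\|f^{(k+1)}\|\leq\frac{2}{(k+1)\sigma^2}\|h^{(k)}\|.
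\end{equation}
In particular, (\ref{old1}) and (\ref{old2}) hold for every $h\in C_b^3(\R)$.
\end{theorem}

\begin{proof}
The function $f(x)=\sigma^{-1}\psi(x/\sigma)$ solves (\ref{steineq}) if and only if $\psi$ solves the $\PN(2,1)$ Stein equation with test function $h(\sigma\,\cdot)$. Since
\begin{equation}\label{rescale}
\|f^{(j)}\|=\sigma^{-j-1}\|\psi^{(j)}\|,\qquad\|xf^{(j)}(x)\|=\sigma^{-j}\|x\psi^{(j)}(x)\|,
\end{equation}
and the $k$-th derivative of $h(\sigma\,\cdot)$ has norm $\sigma^k\|h^{(k)}\|$, it suffices to treat $\sigma=1$.

Let $f$ and $q$ be as in Lemma \ref{solution}. By (\ref{laplace}), $\|f\|\leq\frac{\pi}{2}\|q'\|\leq\frac{\pi}{2}\|\tilde h\|$. If $h\in C_b^k(\R)$, then $q''=RP\tilde h-P\tilde h\in C_b^k(\R)$, and (\ref{contract}) and (\ref{wallis}) give
\[
\|f^{(k+1)}\|\leq\frac{\pi}{2}m_{k+1}\|q^{(k+2)}\|\leq\frac{\pi}{2}m_{k+1}\cdot2m_k\|h^{(k)}\|=\frac{2}{k+1}\|h^{(k)}\|.
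\]

The reflection $x\mapsto-x$ only changes the sign of $L$, so Lemma \ref{comparison} applies on both half-lines. It gives the bounds for $f'$, $xf$ and $xf'$, which extend to $x=0$ by continuity. The Stein equation then gives
\[
\|xf''(x)\|\leq\|\tilde h\|+\|f'\|+\|xf(x)\|\leq\frac92\|\tilde h\|.
\]
Finally, the difference of two bounded solutions satisfies (\ref{apriori}) on each half-line for every $M>0$, and is therefore zero.
\end{proof}

\begin{remark}\label{scale}
\emph{The powers of $\sigma$ in (\ref{new2}) are forced. Fix a non-constant test function for $\sigma=1$, with solution $\psi$, and rescale it as in the proof. Then $\|\tilde h\|$ does not depend on $\sigma$, and by (\ref{rescale}), $\sigma^j\|xf^{(j)}(x)\|$ is a positive constant for $j=0,1,2$. No bound of the form $\|xf^{(j)}(x)\|\leq C\sigma^{-j-1}\|\tilde h\|$ can therefore hold for all $\sigma$. For $\sigma\leq1$, (\ref{new2}) also implies the bounds as printed in \cite{gaunt pn}. Our powers agree with those of \cite{gaunt svg}.}
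\end{remark}

\begin{remark}
\emph{The constants $\pi/2$ in (\ref{new1}) and $2/(k+1)$ in (\ref{new3}) are optimal. For $\sigma=1$, Lemma \ref{solution} and (\ref{laplace}) give}
\begin{align*}
f(0)&=-\frac{\pi}{2}\E\big[\sgn(\Lambda)\tilde h(S\Lambda)\big],\\
f^{(k+1)}(0)&=\frac{\pi}{2}m_{k+1}\E\big[S^k\big(h^{(k)}(0)-h^{(k)}(S\Lambda)\big)\big].
\end{align*}
\emph{In the first formula, take $h(x)=\tanh(x/\varepsilon)$. In the second, take a periodic $h\in C^k(\R)$ with $\|h^{(k)}\|=h^{(k)}(0)=1$ and $h^{(k)}(x)=-1$ for $\varepsilon\leq|x|\leq1/\varepsilon$. Such an $h$ exists because a continuous periodic function with mean zero has periodic antiderivatives of all orders. Letting $\varepsilon\to0$ gives $|f(0)|\to\pi/2$ and $f^{(k+1)}(0)\to2/(k+1)$, respectively.}
\end{remark}

\section{Zero bias bounds for product normal approximation}

Let $W$ have mean zero and variance $\sigma^2\in(0,\infty)$. Following \cite{gaunt pn}, $W^{*(n)}$ has the $W$-zero biased distribution of order $n$ if $\E Wf(W)=\sigma^2\E A_nf(W^{*(n)})$ whenever $f\in C^n(\R)$ and the expectations exist. The case $n=1$ is the zero bias transformation $W^*$ of Goldstein and Reinert \cite{goldstein}. By their Lemma 2.1, $W^*$ has density $\sigma^{-2}\E[W\mathbf{1}(W>t)]$, and a central normal distribution is its own zero bias transform.

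The Stein identity for $\PN(n,\sigma^2)$ and the product construction of $W^{*(n)}$ are proved separately in \cite{gaunt pn}. One calculation gives both.

\begin{proposition}\label{product}
Let $W=W_1\cdots W_n$, where the $W_i$ are independent with mean zero and variances $\sigma_i^2\in(0,\infty)$, and put $\sigma^2=\sigma_1^2\cdots\sigma_n^2$. Let $V=W_1^*\cdots W_n^*$, with independent factors. If $f\in C^n(\R)$ and $\E|A_nf(V)|<\infty$, then $\E Wf(W)=\sigma^2\E A_nf(V)$.

In particular, $\E Zf(Z)=\sigma^2\E A_nf(Z)$ if $Z\sim\PN(n,\sigma^2)$ and $\E|A_nf(Z)|<\infty$.
\end{proposition}

\begin{proof}
On functions of $t_1\cdots t_n$, each operator $t_i\,\partial/\partial t_i$ acts as $T$. The mixed derivative of $f(t_1\cdots t_n)$ with respect to $t_1,\ldots,t_n$ is therefore $(A_nf)(t_1\cdots t_n)$. Let $\kappa(w,t)$ equal $|w|$ if $t$ lies between $0$ and $w$, and zero otherwise. Integrating each $t_i$ from $0$ to $W_i$ and multiplying by $W$, we obtain
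\[
W\big(f(W)-f(0)\big)=\int_{\R^n}(A_nf)(t_1\cdots t_n)\prod_{i=1}^n\kappa(W_i,t_i)\,\mathrm{d}t_1\cdots\mathrm{d}t_n.
\]
The kernel $\kappa$ is non-negative, and $\sigma_i^{-2}\E\kappa(W_i,\cdot)$ is a density of $W_i^*$. The result follows from Fubini's theorem and $\E W=0$.
\end{proof}

For $n=2$, Theorem \ref{main} gives the following explicit form of Theorem 4.1 of \cite{gaunt pn}. The constant $3$ may be compared with the value $99/8$ given by inequality (3.16) of \cite{gaunt svg}.

\begin{corollary}
Let $W$ have mean zero and variance $\sigma^2\in(0,\infty)$. Let $W^{*(2)}$ be defined on the same probability space, and put $\Delta=W-W^{*(2)}$. If $h\in C_b^1(\R)$ has a continuous derivative, then
\[
|\E h(W)-\PN_2^{\sigma^2}h|\leq3\|h'\|\,\E|\Delta|.
\]
If $h\in C_b^2(\R)$ and $\E\Delta^2<\infty$, then
\[
|\E h(W)-\PN_2^{\sigma^2}h|\leq3\|h'\|\,\E\big|\E[\Delta\,|\,W]\big|+\frac43\|h''\|\,\E\Delta^2.
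\]
\end{corollary}

\begin{proof}
By rescaling, we may take $\sigma=1$. Let $f$ be as in Theorem \ref{main}. The function $u(x)=xf(x)$ is bounded and satisfies $u''-u=\tilde h+f'$. The equation $y''=y$ has no non-zero bounded solution on $\R$, so (\ref{laplace}) gives $u=-R[\tilde h+f']$. Thus $A_2f=\tilde h+u=\tilde h-R\tilde h-R[f']$, and by (\ref{contract}) and (\ref{new3}),
\[
\|(A_2f)^{(k)}\|\leq\Big(2+\frac{2}{k+1}\Big)\|h^{(k)}\|\qquad\text{for }h\in C_b^k(\R),\ k\geq1.
\]
As in \cite{gaunt pn}, the Stein equation gives $\E h(W)-\PN_2^1h=\E[A_2f(W)-A_2f(W^{*(2)})]$. The first bound now follows from the mean value theorem. For the second, expand $A_2f$ to second order about $W$ and condition on $W$ in the linear term.
\end{proof}

\begin{thebibliography}{99}

\bibitem{daly} Daly, F. Upper bounds for Stein-type operators. \emph{Electron. J. Probab.} $\mathbf{13}$ (2008), pp. 566--587.

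\bibitem{dgv} D\"obler, C., Gaunt, R. E. and Vollmer, S. J. An iterative technique for bounding derivatives of solutions of Stein equations. \emph{Electron. J. Probab.} $\mathbf{22}$ (2017), pp. 1--39.

\bibitem{gaunt thesis} Gaunt, R. E. \emph{Rates of Convergence of Variance-Gamma Approximations via Stein's Method.} DPhil thesis, University of Oxford, 2013.

\bibitem{gaunt vg} Gaunt, R. E. Variance-Gamma approximation via Stein's method. \emph{Electron. J. Probab.} $\mathbf{19}$ no. 38 (2014), pp. 1--33.

\bibitem{gaunt bessel} Gaunt, R. E. Uniform bounds for expressions involving modified Bessel functions. \emph{Math. Inequal. Appl.} $\mathbf{19}$ (2016). arXiv:1309.4309.

\bibitem{gaunt pn} Gaunt, R. E. On Stein's method for products of normal random variables and zero bias couplings. \emph{Bernoulli} $\mathbf{23}$ (2017), pp. 3311--3345. arXiv:1309.4344.

\bibitem{gaunt svg} Gaunt, R. E. Wasserstein and Kolmogorov error bounds for variance-gamma approximation via Stein's method I. \emph{J. Theoret. Probab.} $\mathbf{33}$ (2020). arXiv:1711.07379.

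\bibitem{gaunt factors} Gaunt, R. E. Stein factors for variance-gamma approximation in the Wasserstein and Kolmogorov distances. \emph{J. Math. Anal. Appl.} $\mathbf{514}$ (2022). arXiv:2008.06088.

\bibitem{goldstein} Goldstein, L. and Reinert, G. Stein's method and the zero bias transformation with application to simple random sampling. \emph{Ann. Appl. Probab.} $\mathbf{7}$ (1997), pp. 935--952.

\bibitem{panda} Panda, A. and Barman, K. Variance gamma approximation to sums of triplewise independent random variables. arXiv:2607.04730, 2026.

\bibitem{pike} Pike, J. and Ren, H. Stein's method and the Laplace distribution. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} $\mathbf{11}$ (2014), pp. 571--587.

\bibitem{rapin} Rapin, F. and Swan, Y. Representations of solutions to Stein equations and their derivatives over their support. arXiv:2609.17881, 2026.

\bibitem{sitnik} Sitnik, S. M. Buschman--Erdelyi transmutations, classification and applications. arXiv:1304.2114, 2013.

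\bibitem{stein} Stein, C. A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.} (1972), vol. 2, Univ. California Press, Berkeley, pp. 583--602.

\bibitem{ww} Whittaker, E. T. and Watson, G. N. \emph{A Course of Modern Analysis,} 4th ed. Cambridge University Press, 1927.

\end{thebibliography}
\end{document}
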